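\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\g}{\gamma}
\newcommand{\fs}{f^{\star}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Norm convergence of iterative thresholding\\
for arbitrary weights and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the thresholded Landweber iteration for a least-squares problem
with penalty $\sum_\g w_\g|f_\g|^p$. Daubechies, Defrise and De Mol proved that
it converges in norm when $1\le p\le2$ and $\inf_\g w_\g>0$. We determine all
exponents $1\le p<\infty$ and all weights $w_\g\ge0$ for which norm convergence
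holds whenever a minimizer exists. If $p>1$, no condition on the weights is
needed. If $p=1$, it is necessary and sufficient that the nonzero weights be
bounded away from zero; for every other weight sequence there is a
counterexample with an operator of rank three. We also settle the conjecture of
Bauschke and Borwein on alternating projections between the positive cone of a
Hilbert lattice and an affine subspace of finite codimension: norm convergence
holds in codimension two and can fail in every higher codimension.
\end{abstract}

\section{Introduction}

\subsection{Linear inverse problems and thresholding}

Suppose that an object $f$ in a Hilbert space $\cH$ has to be recovered from
noisy data $g\approx Kf$, where $K$ is a bounded linear operator from $\cH$ to
a Hilbert space $\cH'$. All spaces in this paper are real. Prior knowledge of
$f$ is often expressed through its coefficients $f_\g=\ip{f}{\varphi_\g}$ in a
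countable orthonormal basis $(\varphi_\g)_{\g\in\Gamma}$. Given weights
$0\le w_\g<\infty$ and an exponent $1\le p<\infty$, one then minimizes
\begin{equation}\label{Phi}
\Phi(f)=\|Kf-g\|^2+\sum_{\g\in\Gamma}w_\g|f_\g|^p\ \in[0,\infty].
\end{equation}
Let $S_{w,p}(x)$ be the real number $y$ that minimizes $(y-x)^2+w|y|^p$. For
$p=1$ this is soft thresholding, $S_{w,1}(x)=\sign(x)(|x|-w/2)_+$. Put
$\bS h=\sum_\g S_{w_\g,p}(h_\g)\varphi_\g$. The iterative thresholding
algorithm is
\begin{equation}\label{iter}
f^{n+1}=\bT f^n,\qquad \bT f=\bS\big(f+K^*(g-Kf)\big).
\end{equation}
The main theorem of Daubechies, Defrise and De Mol \cite[Theorem 3.1]{DDD}
states that the $f^n$ converge in norm to a minimizer of $\Phi$ if
\begin{equation}\label{old}
\|K\|<1,\qquad 1\le p\le 2,\qquad \inf_\g w_\g>0 .
\end{equation}

\subsection{Penalties that do not control the norm}

The last two conditions in \eqref{old} make the penalty control the norm of
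$\cH$, and they exclude several natural penalties. In a wavelet basis, a Besov
prior gives weight $2^{\sigma pj}$ to the coefficients at scale $j$. These
weights tend to zero at fine scales if $\sigma<0$. In a homogeneous expansion,
where $j$ ranges over $\mathbb Z$, their infimum is zero for every
$\sigma\neq0$. It is also common to leave the scaling coefficients
unpenalized, which on $\R^d$ produces infinitely many zero weights. Exponents
$p>2$ are excluded even for constant weights.

For such penalties a minimizer need not exist. When it does, general
fixed-point theory gives weak convergence of \eqref{iter}. The question is
whether the error also tends to zero in norm.

\subsection{Outline of the results}

The answer is governed by the following condition:
\begin{equation}\tag{W}\label{W}
p>1,\quad\text{or there is $c>0$ such that each weight is either $0$ or at
least $c$.}
\end{equation}
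After some preliminary estimates in section 2, we prove in section 3 that under
\eqref{W} the iterates converge in norm as soon as $\|K\|^2<2$ and a minimizer
exists. In section 4 we show that for \emph{every} penalty that violates
\eqref{W}, there is a problem with only three measurements for which they
converge weakly but not in norm. Theorems \ref{thm-conv} and \ref{thm-div}
together thus characterize the penalties in \eqref{Phi} for which norm
convergence is guaranteed. In section 5 we replace thresholding by projection
onto the positive cone, and find the exact number of linear constraints at
which norm convergence breaks down. Section 6 extends the result for $p>1$ to
the accelerated iteration.

\subsection{Related work}

Combettes and Wajs \cite{CW} placed \eqref{iter} in the framework of
forward--backward splitting, which allows $\|K\|^2<2$. Combettes and Pesquet
\cite{CP} proved norm convergence for more general data terms and separable
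penalties, provided that all the thresholding intervals contain a common
neighborhood of zero. For $p=1$, Bredies and Lorenz \cite{BL} obtained a linear
rate under additional assumptions on $K$ or on the minimizer, which Garrigos,
Rosasco and Villa \cite{GRV} removed. When applied to \eqref{Phi} with a
general $K$, all these norm convergence results retain the conditions $p\le2$
and $\inf w_\g>0$. We know of no earlier theorem without them, apart from the
classical cases in which $\bT$ is affine ($p=2$ or $w=0$) or $\Phi$ is even.

Our argument for $p>1$ adapts Bruck's proof of norm convergence for gradient
flows of even convex functions \cite{Bruck}. That an inequality can take the
place of evenness was observed by Okochi \cite{Okochi}. What we add is that
such an inequality holds for $\Phi$, recentered at a minimizer, with a constant
independent of the weights. For $p=1$ it fails, and we use a different
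argument.

For general convex penalties norm convergence is false. Hundal \cite{Hundal}
constructed a cone and a hyperplane for which alternating projections converge
only weakly, and Bauschke and Tung have recently obtained the same failure for
Ces\`aro means and for the accelerated iteration \cite{BT1,BT2}. The cones in
these examples are built for the purpose. We borrow Hundal's idea of turning in
small steps through an infinite sequence of quarter circles. In our situation,
however, the nonlinearity is prescribed and acts on each coordinate
separately, so that all the geometry has to be encoded in three linear
functionals.

Bauschke and Borwein \cite{BB} proved that alternating projections between the
positive cone of a Hilbert lattice and a hyperplane meeting it converge in
norm, and conjectured the same for closed affine subspaces of any finite
codimension; see also \cite{BST}. Battistoni and Miglierina \cite{BM} proved
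this for linear subspaces under restrictions on the supports of the normal
vectors. The problem is listed in \cite{BDDM} as open in every codimension
greater than one. Theorem \ref{thm-cone} resolves it.

\section{Estimates for the iteration}

In this section the weights and the exponent are arbitrary, and
$\beta=2-\|K\|^2>0$. The arguments are standard; we include them because
\cite{DDD} works under \eqref{old}. Each $S_{w,p}$ is a proximity operator that
fixes $0$, so $\bS$ is a non-expansive map of $\cH$ into itself. Since
\begin{equation}\label{contr}
\|(I-K^*K)u\|^2\le\|u\|^2-\beta\|Ku\|^2 ,
\end{equation}
the map $\bT$ is non-expansive too.

As in \cite{DDD}, consider the surrogate functional
$\Phi(f;a)=\Phi(f)+\|f-a\|^2-\|K(f-a)\|^2$. Up to a term independent of $f$, it
equals $\sum_\g[(f_\g-h_\g)^2+w_\g|f_\g|^p]$ with $h=a+K^*(g-Ka)$. Each summand
exceeds its minimum by at least the squared distance to its minimizer. Hence
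\begin{equation}\label{sur}
\Phi(f;a)\ge\Phi(\bT a;a)+\|f-\bT a\|^2\qquad(f,a\in\cH).
\end{equation}
The choice $f=0$ shows that $\Phi(\bT a)<\infty$, and $f=a$ gives
\begin{equation}\label{descent}
\Phi(\bT a)+\beta\|\bT a-a\|^2\le\Phi(a).
\end{equation}

\begin{proposition}\label{weak}
If $\Phi$ has a minimizer, the $f^n$ converge weakly to a minimizer. Otherwise
$\|f^n\|\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{descent}, minimizers are fixed points of $\bT$, and
$\|f^{n+1}-f^n\|\to0$ along every orbit. By \eqref{sur}, fixed points are
minimizers. We now apply Opial's theorem (\cite{Opial}; see
\cite[Theorem 3.2 and Lemma 3.3]{DDD}): if a map of $\cH$ into itself is
non-expansive and the increments of all its orbits tend to zero, then every
weak accumulation point of an orbit is a fixed point, and all orbits converge
weakly if a fixed point exists. In particular, if there is no minimizer, then
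$(f^n)$ has no bounded subsequence.
\end{proof}

Let $\fs$ be a minimizer and put $s=2K^*(g-K\fs)$. The relation $y=S_{w,p}(x)$
means that $2(x-y)$ is a subgradient of $w|\cdot|^p$ at $y$. As $\bT\fs=\fs$,
the number $s_\g$ is a subgradient of $w_\g|\cdot|^p$ at $\fs_\g$. The convex
functions
\[
D_\g(t)=w_\g|\fs_\g+t|^p-w_\g|\fs_\g|^p-s_\g t
\]
are therefore non-negative. With $D(u)=\sum_\g D_\g(u_\g)$ we have
\begin{equation}\label{E}
E(u):=\Phi(\fs+u)-\Phi(\fs)=\|Ku\|^2+D(u).
\end{equation}

We take for $\fs$ the weak limit of the iterates, write $u^n=f^n-\fs$ and
$\delta^n=f^{n+1}-f^n$, and define $\zeta^n\in\cH$ by
\begin{equation}\label{step}
\delta^n=-K^*Ku^n-\tfrac12\zeta^n .
\end{equation}
Then \eqref{iter} says that
\begin{equation}\label{subg1}
s_\g+\zeta^n_\g\ \text{ is a subgradient of }\ w_\g|\cdot|^p\ \text{ at }\
f^{n+1}_\g .
\end{equation}
Summing the corresponding inequalities over $\g$, we obtain
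\begin{equation}\label{subg}
D(v)\ge D(u^{n+1})+\ip{\zeta^n}{v-u^{n+1}}\qquad(v\in\cH).
\end{equation}
For $v=0$ this gives $\chi_n:=\ip{\zeta^n}{u^{n+1}}\ge D(u^{n+1})\ge0$.

\begin{lemma}\label{sums}
The sequence $E(u^n)$ is non-increasing, and each of the sequences
\[
\chi_n,\qquad \|Ku^n\|^2,\qquad E(u^{n+1}),\qquad n\|\delta^n\|^2,\qquad
n^2\|K\delta^n\|^2
\]
is summable over $n\ge0$.
\end{lemma}

\begin{proof}
Monotonicity follows from \eqref{descent}. By \eqref{step} and \eqref{contr},
\[
\|u^{n+1}\|^2+\chi_n\le\|u^{n+1}+\tfrac12\zeta^n\|^2
\le\|u^n\|^2-\beta\|Ku^n\|^2 .
\]
This settles the first two sequences, and hence the third. For the last two, we
use
\[
\beta\|\delta^n\|^2\le E(u^n)-E(u^{n+1}),\qquad
\beta\|K\delta^n\|^2\le\|\delta^n\|^2-\|\delta^{n+1}\|^2 .
\]
The first inequality is \eqref{descent}, and the second follows from
\eqref{contr} because $\|\delta^{n+1}\|\le\|(I-K^*K)\delta^n\|$. Summation by
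parts over $n\ge1$ gives $\beta\sum n\|\delta^n\|^2\le\sum E(u^n)$ and
$\beta\sum n^2\|K\delta^n\|^2\le\sum(2n-1)\|\delta^n\|^2$.
\end{proof}

\section{Convergence in norm}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm-conv}
Let $1\le p<\infty$ and $w_\g\ge0$. If $p=1$, assume that the nonzero weights
are bounded below by some $c>0$; if $p>1$, the weights are arbitrary. Let
$K:\cH\to\cH'$ satisfy $\|K\|^2<2$, and let $g\in\cH'$ and $f^0\in\cH$. If
$\Phi$ has a minimizer, then the iterates \eqref{iter} converge in norm to a
minimizer. If it has none, then $\|f^n\|\to\infty$.
\end{theorem}

By Proposition \ref{weak}, we only have to show that the weakly null sequence
$(u^n)$ converges in norm. We treat $p>1$ and $p=1$ in turn.

\subsection{The case $p>1$}

We first show that $E$ is even up to a constant factor. The parameter $\tau$
will be needed only in section 6.

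\begin{lemma}\label{even}
Let $p>1$ and $r=\min(p,2)$. There is a constant $C_p\ge1$, depending only on
$p$, such that $E(-\tau u)\le C_p\tau^rE(u)$ for all $u\in\cH$ and
$0<\tau\le1$.
\end{lemma}

\begin{proof}
We have $D_\g(t)=w_\g d(\fs_\g,t)$, where
$d(x,t)=|x+t|^p-|x|^p-p\sign(x)|x|^{p-1}t$. For $t\ne0$ put
$d_0(x,t)=t^2(|x|+|t|)^{p-2}$. It is classical that $d/d_0$ lies between two
positive constants (cf.\ \cite{XR}). Indeed, the ratio is $1$ for $x=0$, and
otherwise homogeneity and symmetry reduce us to $x=1$. The ratio is then
positive and continuous in $t\neq0$, and tends to $p(p-1)/2$ as $t\to0$ and to
$1$ as $|t|\to\infty$.

Since $\tau(|x|+|t|)\le|x|+\tau|t|\le|x|+|t|$, we have
$d_0(x,-\tau t)\le\tau^rd_0(x,t)$. Therefore
$D_\g(-\tau t)\le C_p\tau^rD_\g(t)$. We sum over $\g$ and add
$\|K(-\tau u)\|^2\le\tau^r\|Ku\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv} for $p>1$]
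Let $n<m$. By \eqref{subg}, $\ip{\zeta^n}{-u^m}\le D(-u^m)+\chi_n$. Using
\eqref{step}, Lemma \ref{even} and the monotonicity of $E(u^n)$, we get
\begin{align*}
2\ip{\delta^n}{u^m}&=-2\ip{Ku^n}{Ku^m}+\ip{\zeta^n}{-u^m}\\
&\le\|Ku^n\|^2+E(-u^m)+\chi_n
\le\|Ku^n\|^2+C_pE(u^{n+1})+\chi_n .
\end{align*}
The last expression does not involve $m$. Summing over $k\le n<m$ gives
\[
\|u^m\|^2\le\ip{u^k}{u^m}
+\frac12\sum_{n\ge k}\big(\|Ku^n\|^2+C_pE(u^{n+1})+\chi_n\big).
\]
For fixed $k$ the inner product tends to zero as $m\to\infty$. By Lemma
\ref{sums} the series tends to zero as $k\to\infty$. Hence $\|u^m\|\to0$.
\end{proof}

\subsection{The case $p=1$}

Let $\Gamma_0=\{\g:w_\g=0\}$ and $J=\{\g\notin\Gamma_0:|s_\g|=w_\g\}$. The set
$J$ is finite, because $s\in\cH$ and $w_\g\ge c$ outside $\Gamma_0$. The next
lemma is a version of the support identification in \cite{BL,GRV}.

\begin{lemma}\label{ident}
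There is an $N_0$ such that for all $n\ge N_0$:
\begin{enumerate}
\item[(i)] $\zeta^n_\g=0$ whenever $\g\in\Gamma_0$ or $f^{n+1}_\g\ne0$;
\item[(ii)] $f^{n}$ vanishes outside $\Gamma_0\cup J$, and $D(u^n)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Gamma_0$ we have $s_\g=\zeta^n_\g=0$. If $\g\notin\Gamma_0$ and
$f^{n+1}_\g\neq0$, then \eqref{subg1} gives
$\zeta^n_\g=w_\g\sign(f^{n+1}_\g)-s_\g$. All but finitely many of the numbers
$|{\pm w_\g}-s_\g|$, $\g\notin\Gamma_0$, exceed $c/2$, so the nonzero ones have
a positive lower bound. On the other hand $\|\zeta^n\|\to0$, by \eqref{step}
and Lemma \ref{sums}. This proves (i) for large $n$.

It follows that, for large $n$, $s_\g=w_\g\sign(f^n_\g)$ wherever
$f^n_\g\neq0$. This gives the statement about the support. It also gives
$w_\g|f^n_\g|=s_\g f^n_\g$ for all $\g$. Since the same identity holds for
$\fs$, we have $D_\g(u^n_\g)=0$.
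\end{proof}

If $\Gamma_0$ is finite, the lemma confines the iterates to a
finite-dimensional space and we are done. In general, the coordinates in $J$
might switch on and off forever while driving infinitely many unpenalized
coordinates. We therefore sort the increments according to the coordinates that
are switched on, and sum each class separately.

\begin{proof}[Proof of Theorem \ref{thm-conv} for $p=1$]
For $A\subset J$, let $I_A$ be the set of $n\ge N_0$ for which
$\{\g\in J:f^{n+1}_\g\ne0\}=A$. Take $k,n\in I_A$. By Lemma \ref{ident},
$\zeta^k$ vanishes on $\Gamma_0\cup A$, whereas
$u^{n+1}-u^{k+1}=f^{n+1}-f^{k+1}$ vanishes outside this set. Together with
\eqref{subg}, this yields
\[
-\ip{\zeta^k}{\delta^n}=\ip{\zeta^k}{u^n-u^{k+1}}\le D(u^n)-D(u^{k+1})=0 .
\]
By \eqref{step}, we conclude that
$\ip{\delta^k}{\delta^n}\le\|Ku^k\|\,\|K\delta^n\|$. Using this for $k<n$, we
find for all $M\ge N\ge1$ that
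\[
\Big\|\sum_{n\in I_A,\ N\le n\le M}\delta^n\Big\|^2
\le\sum_{n\ge N}\|\delta^n\|^2
+2\sum_{n\ge N}\big(n\|K\delta^n\|\big)
\Big(\frac1n\sum_{k=0}^{n-1}\|Ku^k\|\Big).
\]
Both factors in the last series are square summable: the first by Lemma
\ref{sums}, and the second by that lemma and Hardy's inequality
$\sum_{n\ge1}(\frac1n\sum_{k<n}a_k)^2\le4\sum_{k\ge0}a_k^2$. The right hand side
thus tends to zero as $N\to\infty$, and $\sum_{n\in I_A}\delta^n$ converges in
norm. There are only finitely many sets $A$, so $\sum_n\delta^n$ converges in
norm.
\end{proof}

\section{Necessity of the condition on the weights}

We now show that Theorem \ref{thm-conv} extends to no other penalty of the form
considered in \eqref{Phi}.

\begin{theorem}\label{thm-div}
Let $p=1$, and let $(w_\g)$ be any non-negative weights among which there are
arbitrarily small positive ones. Then there exist $K:\cH\to\R^3$ with
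$\|K\|<1$, data $g\in\R^3$ and a finitely supported $f^0$ such that the iterates
\eqref{iter} converge weakly, but not in norm, to a minimizer $\fs$ of $\Phi$.
Moreover, $\fs$ has exactly one nonzero coefficient, and it is the only
minimizer if all weights are positive.
\end{theorem}

We shall not compute an orbit. Instead we construct a divergent sequence that
obeys the iteration approximately, and show that a true orbit stays close to
it.

\subsection{Approximate orbits}

The point of the following energy estimate is that errors in the residual only
have to be \emph{square} summable. They can therefore be made harmless by moving
slowly.

\begin{lemma}\label{shadow}
Let $P:\cH\to\cH$ be non-expansive, let $\|K\|\le1$, and put
$Tf=P(f+K^*(g-Kf))$. Suppose that
\[
x^{n+1}=P(x^n+K^*\rho^n+q^n),\qquad
\sum_n\|q^n\|<\infty,\qquad\sum_n\|g-Kx^n-\rho^n\|^2<\infty .
\]
Then $\sup_{n\ge N}\|T^{n-N}x^N-x^n\|\to0$ as $N\to\infty$.
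\end{lemma}

\begin{proof}
For any $d\in\cH$ and $e\in\cH'$,
\[
\|d+K^*(e-Kd)\|^2\le\|d\|^2+2\ip{Kd}{e-Kd}+\|e-Kd\|^2
=\|d\|^2+\|e\|^2-\|Kd\|^2 .
\]
With $d^n=T^{n-N}x^N-x^n$ and $e^n=g-Kx^n-\rho^n$, this gives
$\|d^{n+1}\|\le(\|d^n\|^2+\|e^n\|^2)^{1/2}+\|q^n\|$. Since $d^N=0$, induction
and the triangle inequality in $\R^2$ yield
\[
\|d^n\|\le\Big(\sum_{N\le k<n}\|e^k\|^2\Big)^{1/2}+\sum_{N\le k<n}\|q^k\|.
\qedhere
\]
\end{proof}

\subsection{A polygonal path in the positive cone}

The next lemma contains the geometry of the example and does not involve the
weights. It describes a path along which the coordinates are extinguished one
after the other, while the norm stays bounded below. Inequalities between
vectors are meant coordinatewise.

\begin{lemma}\label{path}
Let $(\psi_j)_{j\ge1}$ be the standard basis of $\ell^2$. There exist a bounded
operator $L:\ell^2\to\R^2$ of rank two, finitely supported vectors $z^j\ge0$,
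vectors $\mu_j\in\R^2$ and numbers $\kappa_j>0$ $(j\ge1)$ such that:
\begin{enumerate}
\item[(i)] $Lz^j=0$, $z^j_i=0$ for $i<j$, $\|z^j\|\le2$, and
$\inf_j\|z^j\|>0$;
\item[(ii)] $z^j_j\le\kappa_j$ and $\sum_j\kappa_j^2<\infty$;
\item[(iii)] $z^{j+1}-z^j=L^*\mu_j-\kappa_j\psi_j+\nu^j+\xi^j$, where
$\sum_j\|\xi^j\|<\infty$, and where $\nu^j$ is finitely supported, vanishes on
the supports of $z^j$ and $z^{j+1}$, and satisfies $\nu^j_i\ge0$ for $i\ge j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We rename the basis vectors $\psi_1,\psi_2,\dots$ as
\[
b_2,\ b_3,\ e_1,\ b_4,\dots,b_7,\ e_2,\ b_8,\dots,b_{15},\ e_3,\ \dots,
\]
so that $e_k$ stands between $b_{2^{k+1}-1}$ and $b_{2^{k+1}}$.

\smallskip\noindent\emph{The vertices.}
For $k\ge1$ and $2^k\le i<2^{k+1}$, put
\[
\theta_i=\pi2^{-k-1},\qquad
c_i=\cos\big((i-2^k)\theta_i\big)e_k+\sin\big((i-2^k)\theta_i\big)e_{k+1}.
\]
Thus $c_{2^k},\dots,c_{2^{k+1}}$ are equally spaced on the quarter circle from
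$e_k$ to $e_{k+1}$. We have $\theta_i\le\pi/4$ and
\begin{equation}\label{angle}
1/i\le\sin\theta_i\le\theta_i\le\pi/i .
\end{equation}
Define $R_i>0$ and $y_i\in\ell^2$ for $i\ge2$ by
\begin{equation}\label{radii}
R_2=1,\qquad R_{i+1}\Big(1+\frac1{(i+1)^2}\Big)=R_i\cos\theta_i,\qquad
y_i=R_i\Big(c_i+\frac{b_i}{i}\Big).
\end{equation}
Since $\sum\theta_i^2<\infty$, the $R_i$ decrease to a positive limit. We set
$z^j=y_i$ if $\psi_j=b_i$, and $z^j=y_{2^{k+1}}$ if $\psi_j=e_k$.

\smallskip\noindent\emph{The operator.}
For $k\ge1$ let
\[
\ell_k=e_k-\sum_{l\ge2}l\,\ip{c_l}{e_k}\,b_l .
\]
This vector involves only $e_k$ and basis vectors that precede it, and
$\ip{\ell_k}{y_i}=0$ for all $k$ and $i$. Choose $\epsilon_k>0$ decreasing so
fast that $\sum_{k'>k}\epsilon_{k'}\|\ell_{k'}\|\le4^{-k}\epsilon_k$ for all
$k$. Let $L$ be the operator whose two rows are
\[
\sum_{k\text{ odd}}\epsilon_k\ell_k\qquad\text{and}\qquad
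\sum_{k\text{ even}}\epsilon_k\ell_k .
\]
Their $e_1$- and $e_2$-coordinates show that the rows are independent. All the
statements in (i) now hold.

\smallskip\noindent\emph{The edges.}
If $\psi_j=e_k$, then $z^{j+1}=z^j$ and $z^j_j=0$. We take $\mu_j=0$,
$\nu^j=0$, $\kappa_j=2^{-k}$ and $\xi^j=2^{-k}e_k$.

Now let $\psi_j=b_i$ with $2^k\le i<2^{k+1}$, so that $z^j=y_i$ and
$z^{j+1}=y_{i+1}$. Write
\[
m=R_{i+1}c_{i+1}-R_ic_i=m'e_k+m''e_{k+1},\qquad |m'|,|m''|\le1 .
\]
Choose $\mu_j$ so that $L^*\mu_j$ is $m'/\epsilon_k$ times the row containing
$\ell_k$, plus $m''/\epsilon_{k+1}$ times the other row. Then
\begin{equation}\label{Lmu}
L^*\mu_j=m'\ell_k+m''\ell_{k+1}+v_-+v_+ ,
\end{equation}
where $\|v_+\|\le2\cdot4^{-k}$ and $v_-$ is a combination of
$\ell_1,\dots,\ell_{k-1}$. In particular, $v_-$ involves only basis vectors that
precede $b_i$. By the definition of $\ell_k$,
\begin{equation}\label{tl}
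y_{i+1}-y_i-m'\ell_k-m''\ell_{k+1}
=\frac{R_{i+1}}{i+1}b_{i+1}-\frac{R_i}{i}b_i+\sum_l l\ip{c_l}{m}b_l
=:\sum_l t_lb_l ,
\end{equation}
and $t_l=0$ for $l\ge2^{k+2}$. We examine the $t_l$ with $l\ge i$.

For $l=i$, we have $t_i=-\kappa_j$ if we define
$\kappa_j=R_i/i+i(R_i-R_{i+1}\cos\theta_i)$. By \eqref{radii} and
\eqref{angle},
\[
0\le R_i-R_{i+1}\cos\theta_i\le\sin^2\theta_i+(i+1)^{-2}\le11/i^2 .
\]
Hence $z^j_j=R_i/i\le\kappa_j\le12/i$, which proves (ii).

For $l=i+1$, the recursion \eqref{radii} gives
$\ip{c_{i+1}}{m}=-R_{i+1}(i+1)^{-2}$, and so $t_{i+1}=0$.

For $i+2\le l\le2^{k+1}$, put $\alpha=(l-i-1)\theta_i\in[\theta_i,\pi/2]$. By
\eqref{radii} and \eqref{angle},
\[
\ip{c_l}{m}=R_{i+1}\cos\alpha-R_i\cos(\alpha+\theta_i)
=R_i\sin\theta_i\sin\alpha-\frac{R_{i+1}\cos\alpha}{(i+1)^2}\ge0 ,
\]
and so $t_l\ge0$.

For $2^{k+1}<l<2^{k+2}$, we have $t_l=l\,m''\ip{c_l}{e_{k+1}}$, where
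$m''=\ip{c_{2^{k+1}}}{m}$. If $i+2\le2^{k+1}$, the preceding case shows that
$m''\ge0$, so that these $t_l$ are non-negative; we then put $v_0=0$. For the
single remaining value $i=2^{k+1}-1$, the case $l=i+1$ shows that
$|m''|\le4^{-k-1}$, whence $|t_l|\le2^{-k}$. We then put
$v_0=\sum_{l>2^{k+1}}t_lb_l$, and have $\|v_0\|\le2^{(1-k)/2}$.

Finally, set
\[
\nu^j=\sum_{l\ne i}t_lb_l-v_0-v_-,\qquad \xi^j=v_0-v_+ .
\]
The identity in (iii) follows from \eqref{Lmu} and \eqref{tl}. The vector
$\nu^j$ is finitely supported, and its coordinates from $b_i$ onward are
non-negative. It vanishes at $b_i,b_{i+1},e_k,e_{k+1}$, which carry $y_i$ and
$y_{i+1}$. Collecting the edges that belong to each $k$, we get
$\sum_j\|\xi^j\|\le\sum_k(2^{-k}+2^{1-k}+2^{(1-k)/2})<\infty$.
\end{proof}

Given positive integers $n_j$, let $v^0=z^1,v^1,v^2,\dots$ be the sequence that
goes from each $z^j$ to $z^{j+1}$ in $n_j$ equal steps. We say that $n$ belongs
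to the \emph{$j$-th leg} if the step from $v^n$ to $v^{n+1}$ is one of these.
For such $n$,
\begin{equation}\label{leg}
v^{n+1}=v^n+\frac1{n_j}\big(L^*\mu_j-\kappa_j\psi_j+\nu^j+\xi^j\big).
\end{equation}
We have $v^n\ge0$, $Lv^n=0$, $\|v^n\|\le2$ and $\limsup\|v^n\|>0$. For
$x\in\ell^2$ we write $x_{<j}=\sum_{1\le i<j}x_i\psi_i$ and
$x_{>j}=\sum_{i>j}x_i\psi_i$.

\subsection{Construction of the operator and the data}

\begin{proof}[Proof of Theorem \ref{thm-div}]
Choose distinct indices $\g_0,\g_1,\dots$ whose weights, which we abbreviate as
$w_j=w_{\g_j}$, are positive and satisfy $\sum jw_j<\infty$. Put
$\psi_j=\varphi_{\g_j}$ for $j\ge0$. We apply Lemma \ref{path} in the closed
span of $(\psi_j)_{j\ge1}$, and extend $L$ by zero on its orthogonal
complement.

Choose $n_1,n_2,\dots$ successively, so large that with $\eta_j=\kappa_j/n_j$
\begin{equation}\label{choice}
\begin{gathered}
n_j\ge2^j|\mu_j|^2,\qquad \eta_j\le w_j/2,\qquad
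|\nu^j_i|/n_j\le w_i\quad(i\ge j),\\
n_i\eta_j\le2^{-j}\quad\text{and}\quad|\nu^j_i|/n_j\le\eta_i\qquad(1\le i<j).
\end{gathered}
\end{equation}
As $\nu^j$ is finitely supported, these are finitely many lower bounds on each
$n_j$. Let $\eta=\sum_{j\ge1}\eta_j\psi_j$, and note that
$n_j\|\eta_{>j}\|\le2^{-j}$. Define
\[
a=\frac12\sum_{j\ge0}w_j\psi_j-\eta,\qquad
Kf=\tau\big(Lf,\ip af\big),\qquad
\fs=A\psi_0,\qquad g=K\fs+(0,0,1/\tau),
\]
where $A=1+4\|a\|/w_0$, and $\tau>0$ is small enough that $\|K\|<1$.

We first identify the minimizers. Since $K^*(g-K\fs)=a$,
\[
\Phi(\fs+u)-\Phi(\fs)=\|Ku\|^2+\sum_\g
\big(w_\g|\fs_\g+u_\g|-w_\g|\fs_\g|-2a_\g u_\g\big).
\]
Here $2a_{\g_0}=w_0$, $0\le2a_{\g_j}<w_j$ for $j\ge1$, and the other
coefficients of $a$ vanish. All the terms are thus non-negative, and $\fs$ is a
minimizer. If $\fs+u$ is also one, then $Ku=0$, and $u_\g=0$ for every
$\g\ne\g_0$ with $w_\g>0$. As $K\psi_0\neq0$, it follows that $\fs$ is the only
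minimizer in the closed span $\cH_1$ of $(\psi_j)_{j\ge0}$, and the only one in
$\cH$ if all weights are positive. Because $\bT$ maps $\cH_1$ into itself,
Proposition \ref{weak} shows that every orbit starting in $\cH_1$ converges
weakly to $\fs$.

We next construct an approximate orbit. Put
\[
x^n=v^n+A_n\psi_0,\qquad A_n=A-2\ip a{v^n}/w_0\ge1 ,
\]
so that $Kx^n=K\fs$. The coordinate $z^j_i$ lies in $[0,2]$ and vanishes for
$j>i$, so $\sum_n|v^{n+1}_i-v^n_i|\le2i$. Therefore
$\sum_n|A_{n+1}-A_n|\le(2/w_0)\sum_i iw_i<\infty$. For $n$ in the $j$-th leg,
define
\[
\rho^n=\frac1\tau\Big(\frac{\mu_j}{n_j},1\Big),\qquad
q^n=\frac{\xi^j}{n_j}+\eta_{>j}+(A_{n+1}-A_n)\psi_0,\qquad
\omega^j=\frac{\nu^j}{n_j}+\eta_{<j}.
\]
Then $K^*\rho^n=L^*\mu_j/n_j+a$, and \eqref{leg} becomes
\begin{equation}\label{pre}
x^n+K^*\rho^n+q^n=x^{n+1}+\frac12\sum_{i\ge0}w_i\psi_i-\omega^j .
\end{equation}
By \eqref{choice} and Lemma \ref{path}, we have $0\le\omega^j_i\le w_i$ for all
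$i$, and $\omega^j$ vanishes on the support of $x^{n+1}$. The $i$-th coordinate
of the right hand side of \eqref{pre} is thus $x^{n+1}_i+w_i/2$ if
$x^{n+1}_i>0$, and lies in $[-w_i/2,w_i/2]$ if $x^{n+1}_i=0$. In both cases
soft thresholding returns $x^{n+1}_i$. Hence
\[
x^{n+1}=\bS(x^n+K^*\rho^n+q^n).
\]
Moreover,
\begin{align*}
\sum_n\|q^n\|&\le\sum_j\big(\|\xi^j\|+2^{-j}\big)+\sum_n|A_{n+1}-A_n|<\infty,\\
\sum_n\|g-Kx^n-\rho^n\|^2&=\tau^{-2}\sum_j|\mu_j|^2/n_j<\infty .
\end{align*}
Lemma \ref{shadow} therefore applies. Since
$\limsup\|x^n-\fs\|\ge\limsup\|v^n\|>0$, the orbit starting at the finitely
supported vector $f^0=x^N\in\cH_1$ does not converge to $\fs$ in norm if $N$ is
large.
\end{proof}

\section{The positivity constraint}

The iteration is also used in \cite{DDD} with a projection onto the
non-negative functions at each step. Its simplest instance has no penalty, and
$K$ has finitely many orthonormal rows. The iteration then reads
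\begin{equation}\label{ap}
f^{n+1}=(P_Vf^n)_+ ,
\end{equation}
where $P_V$ is the projection onto $V=\{f:Kf=g\}$. This is the setting of the
conjecture in \cite{BB}. Every Hilbert lattice is isometrically lattice
isomorphic to an $L^2$-space \cite[Corollary 2.7.5]{MN}, so we state the result
in $L^2$.

\begin{theorem}\label{thm-cone}
\begin{enumerate}
\item[(a)] Let $X$ be a measure space, and let $V\subset L^2(X)$ be a closed
affine subspace of codimension at most two that contains a non-negative
function. Then the iterates \eqref{ap} converge in norm for every $f^0$.
\item[(b)] For every integer $d\ge3$, there exist a closed linear subspace
$V\subset\ell^2$ of codimension $d$, whose only non-negative element is $0$,
and a finitely supported $f^0\ge0$ such that the iterates \eqref{ap} converge
weakly to $0$ but not in norm.
\end{enumerate}
\end{theorem}

In both parts we use Bregman's theorem \cite{Bregman}: alternating projections
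between two intersecting closed convex sets converge weakly to a point $\fs$ of
their intersection.

\begin{proof}[Proof of (b)]
It suffices to treat $d=3$, since we can then pass to
$V\times\{0\}\subset\ell^2\times\R^{d-3}$. We use Lemma \ref{path} with a new
choice of the $n_j$. Writing $h_j=n_j^{-1/2}$, we take them successively so
large that
\[
n_j\ge2^j|\mu_j|^2,\qquad\text{and}\qquad
h_j\le2^{-j}h_i,\quad h_j|\nu^j_i|\le\kappa_jh_i\quad(1\le i<j).
\]
Then $h=\sum h_j\psi_j$ lies in $\ell^2$, and $\|h_{>j}\|\le2^{-j}h_j$. Let
\[
V=\{f:Lf=0,\ \ip hf=0\}.
\]
Since all $h_j$ are positive, $0$ is the only non-negative element of $V$. The
codimension is three, because $L$ has rank two, $Lz^1=0$ and $\ip h{z^1}>0$.

We apply Lemma \ref{shadow} with $Pf=f_+$, $K=I-P_V$, $g=0$ and $x^n=v^n$, so
that $T$ is the map in \eqref{ap}. For $n$ in the $j$-th leg, put
\[
\rho^n=\frac{L^*\mu_j}{n_j}-\kappa_jh_jh\in V^\perp,\qquad
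q^n=\frac{\xi^j}{n_j}+\kappa_jh_jh_{>j}.
\]
Then $K^*\rho^n=\rho^n$, and \eqref{leg} gives
\[
v^n+K^*\rho^n+q^n=v^{n+1}-h_j\big(h_j\nu^j+\kappa_jh_{<j}\big).
\]
The vector in parentheses is non-negative and vanishes on the support of
$v^{n+1}$. The positive part of the right hand side is therefore $v^{n+1}$.

The $j$-th leg contributes at most $\|\xi^j\|+2^{-j}\kappa_j$ to
$\sum\|q^n\|$, and at most $2^{1-j}\|L\|^2+2\kappa_j^2\|h\|^2$ to
$\sum\|\rho^n\|^2$. On this leg $v^n_{<j}=0$ and $v^n_j\le\kappa_j$, so that
\[
0\le\ip h{v^n}\le h_j(\kappa_j+2^{1-j}).
\]
As $V^\perp$ is spanned by $h$ and the rows of $L$, and $Lv^n=0$, we have
$\|Kv^n\|\le C\ip h{v^n}$ with $C$ independent of $n$. The leg thus contributes
at most $C^2(\kappa_j+2^{1-j})^2$ to $\sum\|Kv^n\|^2$. All three series
converge, and the hypotheses of Lemma \ref{shadow} follow. For large $N$, the
orbit of $f^0=v^N$ does not tend to $0$ in norm, although it does so weakly.
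\end{proof}

\begin{proof}[Proof of (a)]
We may assume $f^0\ge0$. Let $\fs$ be the weak limit and $u^n=f^n-\fs$. Since
$\|u^n\|$ is non-increasing, it is enough to find a norm convergent
subsequence. Let $W$ be the space of vectors normal to $V$, and $Q$ the
orthogonal projection onto $W$, so that $f^{n+1}=(f^n-Qu^n)_+$. Induction gives
the formula, familiar from Lindley's recursion in queueing theory,
\begin{equation}\label{lindley}
f^n=\Lambda^n+M^n,\qquad\Lambda^n=-\sum_{k<n}Qu^k,\qquad
M^n=\max(f^0,-\Lambda^1,\dots,-\Lambda^n).
\end{equation}

We need two estimates. The function $\nu=M^{n+1}-M^n\ge0$ satisfies
$\nu f^{n+1}=0$ and $u^{n+1}-\nu=u^n-Qu^n$. Taking norms, we get
\[
\|u^{n+1}\|^2+2\ip{\nu}{\fs}+\|Qu^n\|^2\le\|u^n\|^2 .
\]
Hence $\sum\|Qu^n\|^2<\infty$, and $\ip{M^n}{\fs}$ is bounded. As
$|\Lambda^n|\le f^n+M^n$, it follows that
\begin{equation}\label{est1}
\sup_n\int|\Lambda^n|\,\fs<\infty .
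\end{equation}
Next, $\|Qu^n\|=\operatorname{dist}(f^n,V)$ is non-increasing, because
$f^{n+1}$ is at least as close to $P_Vf^n$ as $f^n$ is. Dominated convergence
for series then gives
\begin{equation}\label{est2}
\|\Lambda^n\|\,\|Qu^n\|\le\sum_{k<n}\|Qu^k\|\,\|Qu^n\|\longrightarrow0 .
\end{equation}

The following dichotomy is taken from \cite{BB,BST}. If $(\Lambda^n)$ is
bounded, it has a convergent subsequence, and the increasing sequence $(M^n)$
is bounded in norm and hence converges; we are then done. Otherwise there is a
subsequence along which $\|\Lambda^n\|\to\infty$ and
$-\Lambda^n/\|\Lambda^n\|$ tends to a unit vector $h\in W$. We have $h\ge0$
because $\Lambda^n\le f^n$, and $h\fs=0$ by \eqref{est1}.

Complete $h$ to an orthonormal basis $h,\alpha$ of $W$ (take $\alpha=0$ and
$\lambda_n=0$ below if $\dim W=1$), and write
$\Lambda^n=-\tau_nh+\lambda_n\alpha$. Then $\tau_0=0$ and
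$\tau_{n+1}-\tau_n=\ip h{f^n}\ge0$. Consequently \eqref{lindley} implies
\begin{equation}\label{dom}
0\le f^n\le\max\Big(f^0+\lambda_n\alpha,\
\max_{1\le k\le n}(\lambda_n-\lambda_k)\alpha\Big).
\end{equation}

Suppose first that $(\lambda_n)$ is bounded. Then $0\le f^n\le F$ for a fixed
$F\in L^2$. On $\{h>0\}$ we have $\fs=0$, so weak convergence gives
\[
\int_{\{h>0\}}(f^n)^2\le\int_{\{h>0\}}Ff^n\longrightarrow0 .
\]
On $\{h=0\}$ we have $f^n=\lambda_n\alpha+M^n$. The restrictions of $M^n$ to
this set increase and are bounded in norm, so they converge. Thus $f^n$
converges in norm along any subsequence on which $\lambda_n$ converges.

Suppose now that $(\lambda_n)$ is unbounded. Then \eqref{est1} forces
$\alpha\fs=0$. On $\{\fs>0\}$ all the $\Lambda^n$ vanish, so that
$f^n=f^0=\fs$ there. Thus $u^n$ equals $f^n$ on $\{\fs=0\}$ and vanishes
elsewhere. After changing the sign of $\alpha$ if necessary, there are
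infinitely many $n$ with $\lambda_n=\max_{k\le n}|\lambda_k|$. For these $n$,
\eqref{dom} gives $f^n\le(f^0+\lambda_n\alpha)_+$ where $\alpha\le0$, and
$f^n\le f^0+2\lambda_n\alpha$ where $\alpha>0$. In both cases
$f^n\le2(f^0+\lambda_n\alpha)$ wherever $f^n>0$. Multiplying by $u^n$ and
integrating, we obtain
\[
\|u^n\|^2\le2\ip{f^0}{u^n}+2\lambda_n\ip{\alpha}{u^n}
\le2\ip{f^0}{u^n}+2\|\Lambda^n\|\,\|Qu^n\| .
\]
The right hand side tends to zero by weak convergence and \eqref{est2}.
\end{proof}

\section{An extension and further comments}

For $p>1$, Lemma \ref{even} also gives norm convergence of the accelerated
iteration (FISTA) of Beck and Teboulle \cite{BeT}. Let $t_1=1$, let
$t_{n+1}>1$ solve $t_{n+1}^2-t_{n+1}=t_n^2$, and put
\begin{equation}\label{fista}
f^1=\bT f^0,\qquad
f^{n+1}=\bT\Big(f^n+\frac{t_n-1}{t_{n+1}}(f^n-f^{n-1})\Big).
\end{equation}
If $\|K\|\le1$ and $\Phi$ has a minimizer, these iterates converge weakly to a
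minimizer, by the theorem of Bo\c t, Fadili and Nguyen \cite{BFN}; see also Jang
and Ryu \cite{JR}. The convergence is known to be in norm when $\bT$ is affine
\cite{BBGM}, and it can fail to be so for general convex penalties \cite{BT2}.

\begin{proposition}
Let $1<p<\infty$, let the weights $w_\g\ge0$ be arbitrary, and let $\|K\|\le1$.
If $\Phi$ has a minimizer, then the iterates \eqref{fista} converge in norm.
\end{proposition}

\begin{proof}
Let $\fs$ be their weak limit, define $E$ by \eqref{E}, and put $u^n=f^n-\fs$
and $z^n=u^{n-1}+t_n(u^n-u^{n-1})$. Since $\|K\|\le1$, \eqref{sur} implies
$\Phi(\bT a)+\|f-\bT a\|^2\le\Phi(f)+\|f-a\|^2$. As in \cite{BeT}, we take for
$a$ the argument of $\bT$ in \eqref{fista}, and
$f=\fs+(1-t_{n+1}^{-1})u^n+t_{n+1}^{-1}v$. By convexity of $E$, for every
$v\in\cH$,
\[
t_{n+1}^2E(u^{n+1})+\|z^{n+1}-v\|^2\le t_n^2E(u^n)+\|z^n-v\|^2+t_{n+1}E(v).
\]
For $v=0$, this shows that $\mathcal E_n=t_n^2E(u^n)+\|z^n\|^2$ is
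non-increasing, and hence convergent. Now take $v=-\tau u^m$ with $0<\tau\le1$,
and sum over $k\le n<m$. Since $\sum_{k\le n<m}t_{n+1}\le t_m^2$ and
$t_m^2E(u^m)\le\mathcal E_1$, Lemma \ref{even} gives
\[
2\tau\ip{z^m}{u^m}\le\mathcal E_k-\mathcal E_m+2\tau\ip{z^k}{u^m}
+C_p\tau^r\mathcal E_1 .
\]
We divide by $\tau$, and let $m\to\infty$, then $k\to\infty$, and then
$\tau\to0$. As $r>1$, we find $\limsup\ip{z^m}{u^m}\le0$. On the other hand,
$2\ip{z^m}{u^m}\ge(t_m+1)\|u^m\|^2-(t_m-1)\|u^{m-1}\|^2$. For every
$\varepsilon>0$ and all large $m$ we therefore have
\[
\|u^m\|^2-\varepsilon\le\Big(1-\frac2{t_m+1}\Big)
\big(\|u^{m-1}\|^2-\varepsilon\big).
\]
Because $t_m\le m$, the series $\sum2/(t_m+1)$ diverges, and so
$\limsup\|u^m\|^2\le\varepsilon$.
\end{proof}

We end with two questions that are not decided here. Theorem \ref{thm-cone}
shows that three is the least possible codimension in the counterexample for
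the positive cone, but we have not determined whether the rank in Theorem
\ref{thm-div} can be lowered to two. Nor have we determined whether, for $p=1$,
condition \eqref{W} also characterizes norm convergence of \eqref{fista}.

\begin{thebibliography}{99}

\bibitem{BBGM} S. Bartz, H. H. Bauschke, Y. Gao and W. M. Moursi,
\textit{Strong convergence of FISTA for affinely constrained convex quadratic
minimization.} arXiv:2604.01636 (2026).

\bibitem{BDDM} F. Battistoni, A. Daniilidis, C. A. De Bernardi and
E. Miglierina, \textit{Characterization of regularity via variational stability
of alternating projections sequences.} arXiv:2511.07953 (2025).

\bibitem{BM} F. Battistoni and E. Miglierina, \textit{A note on the moment
problem for codimension greater than 1.} arXiv:2412.10162 (2024).

\bibitem{BB} H. H. Bauschke and J. M. Borwein, \textit{On the convergence of
von Neumann's alternating projection algorithm for two sets.} Set-Valued Anal.
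\textbf{1} (1993), 185--212.

\bibitem{BT1} H. H. Bauschke and T. T. Tung, \textit{A family of alternating
projection examples whose Ces\`aro means fail to converge strongly.}
arXiv:2611.14829 (2026).

\bibitem{BT2} H. H. Bauschke and T. T. Tung, \textit{FISTA converges only
weakly.} arXiv:2612.10287 (2026).

\bibitem{BeT} A. Beck and M. Teboulle, \textit{A fast iterative
shrinkage-thresholding algorithm for linear inverse problems.} SIAM J. Imaging
Sci. \textbf{2} (2009), 183--202.

\bibitem{BST} J. M. Borwein, B. Sims and M. K. Tam, \textit{Norm convergence of
realistic projection and reflection methods.} Optimization \textbf{64} (2015),
161--178.

\bibitem{BFN} R. I. Bo\c t, J. Fadili and D.-K. Nguyen, \textit{The iterates of
Nesterov's accelerated algorithm converge in the critical regimes.}
arXiv:2510.22715 (2025).

\bibitem{BL} K. Bredies and D. A. Lorenz, \textit{Linear convergence of
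iterative soft-thresholding.} J. Fourier Anal. Appl. \textbf{14} (2008),
813--837.

\bibitem{Bregman} L. M. Bregman, \textit{The method of successive projection
for finding a common point of convex sets.} Soviet Math. Dokl. \textbf{6}
(1965), 688--692.

\bibitem{Bruck} R. E. Bruck, \textit{Asymptotic convergence of nonlinear
contraction semigroups in Hilbert space.} J. Funct. Anal. \textbf{18} (1975),
15--26.

\bibitem{CP} P. L. Combettes and J.-C. Pesquet, \textit{Proximal thresholding
algorithm for minimization over orthonormal bases.} SIAM J. Optim. \textbf{18}
(2007), 1351--1376.

\bibitem{CW} P. L. Combettes and V. R. Wajs, \textit{Signal recovery by
proximal forward-backward splitting.} Multiscale Model. Simul. \textbf{4}
(2005), 1168--1200.

\bibitem{DDD} I. Daubechies, M. Defrise and C. De Mol, \textit{An iterative
thresholding algorithm for linear inverse problems with a sparsity constraint.}
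Comm. Pure Appl. Math. \textbf{57} (2004), 1413--1457; arXiv:math/0307152.

\bibitem{GRV} G. Garrigos, L. Rosasco and S. Villa, \textit{Thresholding
gradient methods in Hilbert spaces: support identification and linear
convergence.} ESAIM Control Optim. Calc. Var. \textbf{26} (2020);
arXiv:1712.00357.

\bibitem{Hundal} H. S. Hundal, \textit{An alternating projection that does not
converge in norm.} Nonlinear Anal. \textbf{57} (2004), 35--61.

\bibitem{JR} U. Jang and E. K. Ryu, \textit{Point convergence of Nesterov's
accelerated gradient method: an AI-assisted proof.} arXiv:2510.23513 (2025).

\bibitem{MN} P. Meyer-Nieberg, \textit{Banach Lattices}, Springer, Berlin,
1991.

\bibitem{Okochi} H. Okochi, \textit{A note on asymptotic strong convergence of
nonlinear contraction semigroups.} Proc. Japan Acad. Ser. A \textbf{56} (1980),
83--84.

\bibitem{Opial} Z. Opial, \textit{Weak convergence of the sequence of
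successive approximations for nonexpansive mappings.} Bull. Amer. Math. Soc.
\textbf{73} (1967), 591--597.

\bibitem{XR} Z.-B. Xu and G. F. Roach, \textit{Characteristic inequalities of
uniformly convex and uniformly smooth Banach spaces.} J. Math. Anal. Appl.
\textbf{157} (1991), 189--210.

\end{thebibliography}
\end{document}
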